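\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\ee}{\mathfrak e}

\begin{document}
\title[Generalized and baby Skyrme models]{Stable soliton resolution for generalized and baby Skyrme models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Skyrme models for maps $\R^{1+d}\to\mathbb S^d$, $d\ge2$, with higher-order terms and a potential. They include the sextic model and the baby Skyrme model. In the corotational class we show that (i) each winding number carries exactly one stationary solution; (ii) all finite-energy data give global solutions; and (iii) if the potential is massless, and vanishes to at least sixth order when $d=2$, then every solution converges to the stationary one inside the light cone. If the potential is also energy-supercritical or absent, the rest of the solution scatters. The main tool is a Morawetz estimate with a moving weight, which applies in every dimension and to long-range potentials.
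\end{abstract}
\maketitle

\section{Introduction}

\subsection{Generalized Skyrme models}
Skyrme obtained solitons in three dimensions by adding a quartic term to the wave map action \cite{Skyrme}. His model belongs to a larger family. For $\Psi:\R^{1+d}\to\mathbb S^d$, let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues of $\langle\partial^\alpha\Psi,\partial_\beta\Psi\rangle$, with metric $\operatorname{diag}(-1,1,\dots,1)$. The family is given by
\begin{equation}\label{eq:action}
 \mathcal S(\Psi)=\int_{\R^{1+d}}\Big(\frac12\sum_{k=1}^d c_k\sigma_k+V(\Psi)\Big)dtdx,
 \qquad c_1=1,\quad c_k\ge0 .
\end{equation}
The classical model has $d=3$, $c_3=0$ and $V=0$. The sextic term $\sigma_3$ describes the repulsion due to a heavy $\omega$ meson \cite{JJGBC}, and is the basis of the near-BPS models of nuclei \cite{ASW}. For $d=2$ one obtains the baby Skyrme model \cite{LPZ}, and for $d\ge4$ the hierarchy described in \cite{BHRT}.

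We work under the following standing assumptions. Let $K$ be the largest index with $c_K>0$. We require
\begin{equation}\label{eq:H1}
 2K>d,
\end{equation}
and write $k_*$ for the smallest index $k>d/2$ with $c_k>0$. If $\psi$ is the angle between $\Psi$ and the vacuum, the potential is
\begin{equation}\label{eq:H2}
 V(\psi)=\sum_{l=1}^{2k_*}m_l(1-\cos\psi)^l,\qquad m_l\ge0,\qquad V\not\equiv0\ \text{ if }d=2 .
\end{equation}
Apart from wave maps in $d=2$, scaling excludes solitons when \eqref{eq:H1} or the last condition in \eqref{eq:H2} fails. The exponents $l\le4$ are always allowed. The pion mass corresponds to $l=1$, and the terms $l=2$ and $l=4$ were proposed in \cite{Gudnason} and \cite{Harland} to lower binding energies. We let $l_0$ be the least $l$ with $m_l>0$, and put $l_0=\infty$ if $V\equiv0$.

\subsection{Corotational symmetry}
Let $\Psi=(\cos\psi(t,r),\frac xr\sin\psi(t,r))$ with $r=|x|$, and set
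\[
 j=\frac{\sin^2\psi}{r^2},\qquad
 A(j)=\sum_{k}c_k\binom{d-1}{k-1}j^{k-1},\qquad
 B(j)=\sum_{k}c_k\binom{d-1}{k}j^{k}.
\]
Then $\sum c_k\sigma_k=A(j)(\psi_r^2-\psi_t^2)+B(j)$, and the field equation is
\begin{equation}\label{eq:main}
 \partial_t(A\psi_t)-r^{1-d}\partial_r(r^{d-1}A\psi_r)
 +\frac{\sin2\psi}{2r^2}\big[A'(\psi_r^2-\psi_t^2)+B'\big]+V'(\psi)=0 .
\end{equation}
The energy of $\bpsi=(\psi,\psi_t)$ is
\[
 E(\bpsi)=\int_0^\infty e(\bpsi)\,r^{d-1}dr,\qquad
 e(\bpsi)=\tfrac12A(j)(\psi_t^2+\psi_r^2)+\tfrac12B(j)+V(\psi).
\]
For an integer $n\ge0$, let $\EE_n$ consist of the pairs in $(H^1_{\rm loc}\times L^2_{\rm loc})(0,\infty)$ with finite energy, $\psi(0)=n\pi$ and $\psi(\infty)=0$. We call $n$ the winding number. Up to sign, the degree of $\Psi$ is $n$ for odd $d$, and is $0$ or $1$ according to the parity of $n$ for even $d$.

\subsection{Main results}
For the classical model, stationary solutions were constructed in \cite{KL,MT}. Their uniqueness is due to McLeod and Troy \cite{MT} for $n\le1$, and to Jeong \cite{Jeong} for all $n$. We begin with the corresponding statement for the whole family. The pion mass is allowed here.

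\begin{thm}[Uniqueness of stationary solutions]\label{thm:static}
Assume \eqref{eq:H1} and \eqref{eq:H2}. Each $\EE_n$ contains exactly one stationary solution $\bQ_n=(Q_n,0)$ of \eqref{eq:main}. We have $Q_0=0$, and $Q_n'<0$ for $n\ge1$.
\end{thm}

Global regularity for large data is known for the quartic model without potential, by Li \cite{Li} and Geba and Grillakis \cite{GG18} in $d=3$, and by Creek \cite{Creek} and Geba and Grillakis \cite{GG19} in $d=2$. The Cauchy theory at the energy level for the classical model is in \cite{Jeong}.

\begin{thm}[Global well-posedness]\label{thm:gwp}
Assume \eqref{eq:H1} and \eqref{eq:H2}. Every datum in $\EE_n$ generates a unique global solution of \eqref{eq:main} in the class defined in Section~\ref{sec:cauchy}. The solution stays in $\EE_n$, conserves its energy, and depends continuously on the datum in the sense of \eqref{eq:lip}.
\end{thm}

Numerical experiments indicate that an excited soliton sheds its extra energy and settles down. This was observed for the classical model in \cite{BCR}, and for the baby Skyrme model with $V=m_4(1-\cos\psi)^4$ in \cite{World}. The first observation was recently proved by Jeong \cite{Jeong}. Our main result covers both, along with the sextic and higher-dimensional models.

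\begin{thm}[Stable soliton resolution]\label{thm:main}
Assume \eqref{eq:H1}, \eqref{eq:H2} and
\begin{equation}\label{eq:M}
 l_0\ge2\quad\text{if }d\ge3,\qquad l_0\ge3\quad\text{if }d=2 .
\end{equation}
Let $\bpsi$ be the solution with an arbitrary datum in $\EE_n$. The following hold as $t\to+\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\psi(t)\to Q_n$ uniformly on $(0,\infty)$, and for every $\theta\in(0,1)$,
\begin{equation}\label{eq:conv}
 \int_0^{\theta t}\Big[\psi_t^2+(\psi_r-Q_n')^2+|e(\bpsi)-e(\bQ_n)|\Big]r^{d-1}dr\to0 .
\end{equation}
\item If $V\equiv0$ or $(d-2)l_0>d$, there is a finite-energy solution $\psi_L$ of
\[
 \partial_t^2\psi_L-\partial_r^2\psi_L-\tfrac{d-1}r\partial_r\psi_L+\tfrac{d-1}{r^2}\psi_L=0
\]
such that $\bpsi(t)-\bQ_n-\bpsi_L(t)\to0$ in $\dot H^1(\R^d)\times L^2(\R^d)$.
\end{enumerate}
\end{thm}

\begin{rem}[Two examples]
For $d=2$ and $V=m_4(1-\cos\psi)^4$, the model of Leese, Peyrard and Zakrzewski \cite{LPZ}, one has $Q_1=2\arctan(r_*/r)$ with $r_*^4=c_2/(2m_4)$. By (i), this map attracts every solution in $\EE_1$. For $d=3$, $V=0$ and any $(c_2,c_3)\ne(0,0)$, part (ii) shows that every corotational solution of finite energy is asymptotically a Skyrmion plus a free wave.
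\end{rem}

\subsection{Discussion of the results}
\begin{rem}[Method and novelty]
We use Li's change of unknown \cite{Li}, normalized as in \cite{Jeong}. It was noticed in \cite{Jeong} that, for the classical model, the transformed equation is energy-subcritical and its energy norm is controlled by $E$. A cancellation in Lemma~\ref{lem:F} shows that this persists under \eqref{eq:H1}.

The long-time analysis of \cite{Jeong} rests on the strong Huygens principle and on the channels of energy of \cite{DKM,KLS}. The former fails in even dimensions. The latter treat the nonlinearity as a perturbation outside light cones, which the energy bound does not permit when the potential is energy-subcritical, as it always is for $d=2$. We use neither. A Morawetz estimate \cite{Morawetz}, with a weight whose scale shrinks and then grows again in time, shows directly that the energy left in $R<r<\theta t$ is $O(R^{1/2-d})$. With this much decay, rigidity follows from d'Alembert's formula. The potential enters the Morawetz estimate through its sign and not through its size.

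For Theorem~\ref{thm:static} we take $\psi$ as the independent variable and $\log r$ as the unknown, following \cite{MT,Jeong}. The proof in \cite{Jeong} uses convexity of the Lagrangian on an explicit domain. We show instead that the Hamiltonian is a saddle function wherever the radial pressure is nonnegative, and use the monotonicity of saddle functions \cite{Rockafellar}.
\end{rem}

\begin{rem}[What is not covered]
Theorem~\ref{thm:main} excludes a pion mass, $m_1>0$. In that case long-lived localized oscillations have been observed numerically \cite{PZ}, and our method does not apply. It also excludes $d=2$ with $m_2>0$, where the linearized potential on a dipole tail is of the critical size $r^{-2}$. When the hypothesis of (ii) fails, we do not claim that the radiation is asymptotically free.
\end{rem}

\begin{rem}[Related work]
Convergence of all radial solutions to steady states was proved for exterior wave maps in \cite{KLS}, and for the defocusing energy-critical wave equation with a potential in \cite{JLX}. For energy-subcritical equations, Shen studied nonradiative solutions \cite{Shen20} and introduced a splitting into inward and outward energy \cite{Shen18}, a version of which appears in Section~\ref{sec:cone}. Virial functionals with time-dependent weights were applied to small Skyrme fields in \cite{AM}. Without \eqref{eq:H1} singularities can form, as McNulty showed for the quartic model in $d=5$ \cite{McNulty}.
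\end{rem}

\subsection{Notation}
Implicit constants may depend on $d$, $c_k$, $m_l$, $n$ and, when a solution is fixed, on its energy $E$. We write $E(t;J)$ for the energy of $\bpsi(t)$ in $r\in J$. The function $\chi:\R\to[0,1]$ is smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We set $\HH=(\dot H^1\times L^2)_{\rm rad}(\R^{d+2})$, $\partial u=(u_t,u_r)$, and
\[
 \mu=\frac{d^2-1}4,\qquad \beta=d+\frac12,\qquad\lambda=\frac d2-\frac34 .
\]
Thus $\lambda>0$ and $\lambda(\lambda+1)<\mu<(\lambda+1)(\lambda+2)$. We often use
\begin{equation}\label{eq:AB}
 B'=(d-1)A-jA',\qquad d-1\le B'\le(d-1)A,
\end{equation}
which follows from $k\binom{d-1}k=(d-k)\binom{d-1}{k-1}$.

\subsection{Outline of the proof}
Section~\ref{sec:static} proves Theorem~\ref{thm:static}, with the endpoint asymptotics deferred to Appendix~\ref{app}. Section~\ref{sec:gwp} reduces \eqref{eq:main} to a semilinear equation on $\R^{1+(d+2)}$ and proves Theorem~\ref{thm:gwp}. Theorem~\ref{thm:main} is then obtained in three steps.

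\smallskip\noindent\emph{1. Decay away from the core.} Section~\ref{sec:decay} proves a monotonicity formula along every slowly moving curve $r=\rho(t)$. Along a ray, the monotone quantity has a limit. We apply the formula to a curve that leaves the ray, descends to $r=R$ at a late time, and returns. The boundary terms then cancel asymptotically, and only an error $O(R^{1-\beta})$ remains.

\smallskip\noindent\emph{2. Rigidity.} By Step 1, each limit of time translates decays like $r^{-(d-5/4)}$, uniformly in time. Its time derivative gains a power of $r$, and so decays faster than a static dipole. Section~\ref{sec:rigidity} shows that this forces the limit to be stationary.

\smallskip\noindent\emph{3. Strong convergence.} A virial identity shows that the energy remaining inside the cone is that of $\bQ_n$. This gives \eqref{eq:conv}, and scattering follows by duality.

\section{Uniqueness of stationary solutions}\label{sec:static}
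For $\bpsi\in\EE_n$ with energy $E$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ends}
\begin{gathered}
 \Big|\int_{n\pi}^{\psi(r)}|\sin s|^{K-1}ds\Big|\lesssim\sqrt E\,r^{K-d/2},\\
 |\psi(r)|\lesssim\sqrt E\,r^{1-d/2}\ \ (d\ge3),\qquad
 \Big|\int_0^{\psi(r)}\sqrt{V(s)}\,ds\Big|\le\frac Er\ \ (d=2).
\end{gathered}
\end{equation}
Hence both endpoint values are attained uniformly on sets of bounded energy. A minimizing sequence for $E(\psi,0)$ in $\EE_n$ therefore has a subsequence converging uniformly, and weakly in $H^1_{\rm loc}$. By lower semicontinuity the limit is a minimizer, and so a stationary solution. Stationary solutions are smooth on $(0,\infty)$, since they solve a regular ODE there.

In the next two lemmas, $Q\not\equiv0$ is a stationary solution in $\EE_n$.

\begin{lem}[Endpoint behavior]\label{lem:asym}
Near $r=0$, the derivative $Q'$ is bounded and $|Q-n\pi|\sim r$. As $r\to\infty$,
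\[
 |Q|+r|Q'|\lesssim r^{-(d-5/4)},\qquad |Q'|\lesssim|Q|,\qquad B(j)+V(Q)=o(r^{2-2d}).
\]
\end{lem}

The proof is in Appendix~\ref{app}. The next lemma extends a positivity estimate of \cite{MT}.

\begin{lem}[Nonnegative pressure]\label{lem:pressure}
The function $\Pi=A(j)(Q')^2-B(j)-2V(Q)$ is nonnegative. Consequently $n\ge1$ and $Q'<0$.
\end{lem}

\begin{proof}
Put
\[
 \Phi(j)=jA-B=\sum_kc_k\frac{2k-d}d\binom dkj^k,\qquad \Xi=\Phi(j)-2V(Q).
\]
Then $\Pi-\Xi=A((Q')^2-j)$. The Hamiltonian of the static Lagrangian $L=r^{d-1}(A(Q')^2+B+2V)$ is $r^{d-1}\Pi$, so $(r^{d-1}\Pi)'=-\partial_rL$. By \eqref{eq:AB}, this reads
\begin{equation}\label{eq:Pi}
 r\Pi'=-2B'\big((Q')^2-j\big)=\frac{2B'}A(\Xi-\Pi).
\end{equation}

We claim that $\Xi/j^{k_*}$ is nonincreasing on every interval where $\Pi<\Xi$. On such an interval, $rQ'=\eta\sin Q$ with $|\eta|<1$. Let $q=1-\eta\cos Q>0$. Then $rj'=-2qj$, and
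\[
 -r\frac d{dr}(1-\cos Q)^l=-l\eta(1+\cos Q)(1-\cos Q)^l\le lq(1-\cos Q)^l .
\]
The coefficients of $\Phi$ are nonpositive for $k<k_*$ and nonnegative for $k\ge k_*$, so $j\Phi'(j)\ge k_*\Phi(j)$. Since $l\le2k_*$, we obtain $r\Xi'\le-2k_*q\,\Xi$. This proves the claim.

Suppose that $\Pi(r_0)<0\le\Xi(r_0)$ for some $r_0$. As we move inward and as long as $\Pi<\Xi$, the claim gives $\Xi\ge0$, and \eqref{eq:Pi} gives $\Pi\le\Pi(r_0)$. Thus $\Xi-\Pi\ge|\Pi(r_0)|$ on all of $(0,r_0]$. Since $j$ is bounded, \eqref{eq:Pi} yields $r\Pi'\gtrsim1$ there, and $\Pi\to-\infty$ as $r\to0$. This contradicts Lemma~\ref{lem:asym}.

Hence $\Xi<0$ wherever $\Pi<0$. At such points, \eqref{eq:Pi} and \eqref{eq:AB} give $(r^{2d-2}\Pi)'\le0$. If $\Pi(r_0)<0$, it follows that $B+2V\ge-\Pi\gtrsim r^{2-2d}$ for all $r\ge r_0$. This again contradicts Lemma~\ref{lem:asym}, so $\Pi\ge0$.

If $Q'$ vanishes at a point, then $\Pi\ge0$ forces $Q\in\pi\mathbb Z$ there. Then $Q$ is constant by uniqueness for the ODE, which is excluded. So $Q$ is strictly monotone.
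\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
It remains to prove uniqueness for $n\ge1$. Given a stationary solution, regard $x=\log r$ and $p=r^d\Pi\ge0$ as smooth functions of $\psi=Q(r)\in(0,n\pi)$. Define
\[
 \mathcal A=e^{(d-2)x}A(e^{-2x}\sin^2\psi),\qquad
 \mathcal B=e^{dx}\big(B(e^{-2x}\sin^2\psi)+2V(\psi)\big),
\]
and $\mathcal K(\psi,x,p)=2\sqrt{\mathcal A(\mathcal B+p)}$. We have $p=\mathcal AQ_x^2-\mathcal B$ and $dp/dx=-\mathcal A_xQ_x^2-\mathcal B_x$. Therefore
\[
 \frac{dx}{d\psi}=-\mathcal K_p,\qquad\frac{dp}{d\psi}=\mathcal K_x .
\]

Fix $\psi\notin\pi\mathbb Z$. For $p\ge0$, both $\mathcal A$ and $\mathcal B+p$ are positive combinations of exponentials in $x$, so their logarithms are convex. That of $\mathcal A$ is strictly convex, because $K\ge2$. Thus on $\R\times[0,\infty)$ the function $\mathcal K$ is strictly convex in $x$ and concave in $p$.

Let $(x_1,p_1)$ and $(x_2,p_2)$ come from two solutions, and let $\mathcal K^i$ denote evaluation at $(x_i,p_i)$. Then
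\begin{align*}
 \mathcal K^1_x(x_2-x_1)+\mathcal K^2_x(x_1-x_2)
 &\le\mathcal K(x_2,p_1)+\mathcal K(x_1,p_2)-\mathcal K^1-\mathcal K^2\\
 &\le\mathcal K^1_p(p_2-p_1)+\mathcal K^2_p(p_1-p_2).
\end{align*}
This says that $\Delta=(x_1-x_2)(p_1-p_2)$ has $d\Delta/d\psi\ge0$, with strict inequality where $x_1\ne x_2$.

Now apply Lemma~\ref{lem:asym}. As $\psi\to n\pi$, the difference $x_1-x_2$ is bounded and $p_i\to0$. As $\psi\to0$, we have $0\le x_i\lesssim\log(1/\psi)$. Moreover $r^d|Q_i'|^{8/7}\lesssim1$, so that
\[
 p_i\lesssim r^d(Q_i')^2\lesssim|Q_i'|^{6/7}\lesssim\psi^{6/7}.
\]
Hence $\Delta$ tends to zero at both ends. It follows that $\Delta\equiv0$ and $x_1\equiv x_2$.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

\subsection{Nonlinear transform}
Fix a smooth function $\phi$ equal to $n\pi$ for $r\le1$ and to $0$ for $r\ge2$. Set
\[
 h(r,\psi)=\sqrt{A(j)},\qquad H(r,\psi)=\int_{\phi(r)}^\psi h(r,s)ds,\qquad
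 \bu=\Big(\frac{H(r,\psi)}r,\frac{h\psi_t}r\Big).
\]
Since $h\ge1$, we may regard $\psi$ as a smooth function of $(r,u)$. Subscripts $r$ on $h$ and $H$ denote derivatives at fixed $\psi$. We have $h\gtrsim j^{(K-1)/2}$ and $|rh_r|\le(K-1)h$. Therefore
\begin{equation}\label{eq:point}
 j+j^K\lesssim u^2,\qquad|H_r|\lesssim|u|\qquad\text{for }r\notin(1,2).
\end{equation}

\begin{lem}[The transformed equation]\label{lem:F}
For $r>0$, equation \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:u}
 \Box u:=u_{tt}-u_{rr}-\frac{d+1}ru_r=F(r,u)=F^0(r,u)-\frac{V'(\psi)}{rh}.
\end{equation}
Here $F^0(r,0)=F(r,0)=0$ for $r\notin(1,2)$, and $F^0_u=j\Theta(j)$ for a smooth bounded function $\Theta$ on $[0,\infty)$. Moreover,
\begin{align}
 |F(r,u)-F(r,v)|&\lesssim_N(1+r^{-d/K})|u-v|&&\text{if }|u|,|v|\le Nr^{-d/2},\label{eq:Flip}\\
 |F_u|&\lesssim r^{-2}\psi^2+|\psi|^{2l_0-2}&&\text{if }r\ge2,\ |\psi|\le1.\label{eq:Ffar}
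\end{align}
The last term is absent when $V\equiv0$.
\end{lem}

\begin{proof}
Substituting $ru=H(r,\psi)$ gives \eqref{eq:u} with
\[
 rF^0=\frac{d-1}{r^2}H-H_{rr}-\frac{d-1}rH_r-\frac12G(j)j_\psi,\qquad G=\frac{B'}{\sqrt A}.
\]
This vanishes at $\psi=\phi$ when $r\notin(1,2)$. Write $\mathsf D=j\partial_j$ and view $h$ as a function of $j$. By \eqref{eq:AB}, $G=(d-1)h-2\mathsf Dh$. We also have $rj_r=-2j$, $j_\psi^2=4j(r^{-2}-j)$ and $j_{\psi\psi}=2r^{-2}-4j$. Hence
\begin{align*}
 h_{rr}+\tfrac{d-1}rh_r&=r^{-2}\big(4\mathsf D^2h-2(d-2)\mathsf Dh\big),\\
 \tfrac12\partial_\psi(Gj_\psi)&=r^{-2}(2\mathsf DG+G)-2j(\mathsf DG+G).
\end{align*}
The terms containing $r^{-2}$ add up to exactly $(d-1)r^{-2}h$. Since $\partial_u=(r/h)\partial_\psi$, we conclude that $F^0_u=j\Theta(j)$ with $\Theta=2(\mathsf DG+G)/h$. This is bounded, because $|\mathsf D^ih|\lesssim h$ for $i=1,2$. Next,
\[
 \partial_u\frac{V'}{rh}=\frac{V''}A-\frac{V'A'\sin2\psi}{2r^2A^2},
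\]
and $|V'|\lesssim|\sin\psi|$. This gives \eqref{eq:Ffar}, and also $|F_u|\lesssim1+j$. By \eqref{eq:point}, $|F_u|\lesssim1+|u|^{2/K}$, and \eqref{eq:Flip} follows.
\end{proof}

\begin{lem}[Energy bound]\label{lem:energy}
If $\bpsi\in\EE_n$ has energy at most $E$, then
\begin{equation}\label{eq:bound}
 \|\bu\|_\HH+\|\mathbf 1_{r>1}F(r,u)\|_{L^2(\R^{d+2})}\lesssim_E1 .
\end{equation}
Conversely, if $\bu\in\HH$, then $\psi(0)=n\pi$, $\psi(\infty)=0$ and
\begin{equation}\label{eq:edom}
 e(\bpsi)\lesssim r^2|\partial u|^2+u^2+\mathbf 1_{1<r<2}+V(\psi).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:ends}, $|\psi-\phi|\le\pi/2$ outside a compact subinterval of $(0,\infty)$ depending on $E$. We take this subinterval to contain $[1,2]$. On it, $u$ is bounded. Outside it, $u^2\lesssim jA(j)\lesssim j+j^K$. The energy controls $\int jr^{d-1}dr$. Since $2K>d$, Hardy's inequality for $\sin^K\psi$ gives
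\[
 \int_0^\infty j^Kr^{d-1}dr\lesssim\int_0^\infty j^{K-1}\psi_r^2r^{d-1}dr\lesssim E .
\]
Thus $\int u^2r^{d-1}dr\lesssim_E1$. The bound in $\HH$ now follows from
\begin{equation}\label{eq:chain}
 h\psi_t=ru_t,\qquad h\psi_r=ru_r+u-H_r .
\end{equation}
For $r>1$ we have $|F^0|\lesssim r^{-2}|u|+\mathbf 1_{r<2}$ and $(V')^2\lesssim V$, which completes \eqref{eq:bound}. The converse follows from \eqref{eq:point}, \eqref{eq:chain}, the lower bounds on $h$, and the fact that $r^{d/2}u$ is bounded and tends to zero at infinity.
\end{proof}

\subsection{The Cauchy problem}\label{sec:cauchy}
Let $\delta=\frac14(2-d/K)\in(0,\frac14]$. In this subsection, spatial norms are taken in $\R^{d+2}$. Set
\[
 \|u\|_{X(I)}=\|\bu\|_{L^\infty(I;\HH)}+\big\|r^{\delta-1/2}(|\partial u|+r^{-1}|u|)\big\|_{L^2(I\times\{r<1\})}.
\]
The local energy estimates \cite[Lemmas~3.1 and~3.2]{HWY}, valid in three or more space dimensions, give for $t_0\in I$
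\begin{equation}\label{eq:LE}
 \|u\|_{X(I)}\lesssim\|\bu(t_0)\|_\HH+\|\mathbf 1_{r>1}\Box u\|_{L^1(I;L^2)}
 +\|r^{1/2-\delta}\Box u\|_{L^2(I\times\{r<1\})}.
\end{equation}
We call $\bpsi$ a \emph{solution} if $\bu$ is continuous in $\HH$, belongs to $X$ on compact time intervals, and satisfies \eqref{eq:u}.

On $r>0$, \eqref{eq:u} is a one-dimensional semilinear wave equation with a smooth nonlinearity. There a solution is locally the limit in $C(H^1\times L^2)$ of smooth solutions. Hence \eqref{eq:main}, and all multiplier identities below, hold in the sense of distributions on $r>0$.

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
Let $0\in I$ and $|I|\le1$. Let $\|u\|_{X(I)},\|v\|_{X(I)}\le N$ with $u(0)=v(0)$. We use \eqref{eq:Flip} and the radial Sobolev inequality, and split the integral at $r=|I|$. This gives
\begin{align*}
 \|r^{1/2-\delta}(F(r,u)-F(r,v))\|_{L^2(I\times\{r<1\})}
 &\lesssim_N\|r^{2\delta-3/2}(u-v)\|_{L^2(I\times\{r<1\})}\\
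 &\lesssim|I|^\delta\|u-v\|_{X(I)} .
\end{align*}
The same bound holds with $v$ replaced by $0$. On $r>1$, the function $F$ is Lipschitz in $u$. Also $\|u(t)-v(t)\|_{L^2}\le|I|\|u-v\|_{X(I)}$ and $\|u(t)-u(0)\|_{L^2}\le|I|N$. By \eqref{eq:LE} and a contraction argument, there is a unique local solution, whose lifespan depends only on the left side of \eqref{eq:bound}.

We turn to conservation of energy. On $r>0$,
\begin{equation}\label{eq:flux}
 \partial_t(r^{d-1}e)=\partial_r(r^{d-1}A\psi_t\psi_r),\qquad
 r^{d-1}A\psi_t\psi_r=r^{d+1}u_tu_r+r^du_t(u-H_r).
\end{equation}
The flux is integrable at infinity. At the origin, let $\chi_\eta=\chi(r/\eta)$. Since $Fu_t$ is integrable on $I\times\{r<1\}$, the energy identity for $\Box$, localized by $\chi_\eta$, shows that $\iint\chi_\eta'u_tu_rr^{d+1}drdt\to0$ as $\eta\to0$. By \eqref{eq:point}, the last term in \eqref{eq:flux} is the time derivative of a function of size $O(r^du^2)$. Its contribution is bounded by the values of $\int_\eta^{2\eta}u^2r^{d-1}dr$ at the endpoints of the time interval, and these tend to zero.

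Thus the energy is finite and constant. By Lemma~\ref{lem:energy}, the solution stays in $\EE_n$ and is global. Finally, for two solutions of energy at most $E$, the same estimates give
\begin{equation}\label{eq:lip}
 \sup_{|t|\le T}\|\bu(t)-\boldsymbol v(t)\|_{H^1\times L^2}\lesssim_{E,T}\|\bu(0)-\boldsymbol v(0)\|_{H^1\times L^2}.\qedhere
\end{equation}
\end{proof}

\section{Decay away from the core}\label{sec:decay}
From now on we assume \eqref{eq:M} and fix a solution. This section proves the following result.

\begin{prop}[Energy inside the light cone]\label{prop:decay}
There is a number $E_*$ such that, for every $\theta\in(0,1)$ and all large $R$,
\begin{equation}\label{eq:decay}
 \lim_{t\to\infty}E(t;r<\theta t)=E_*,\qquad
 \limsup_{t\to\infty}E(t;R<r<\theta t)\lesssim R^{1-\beta}.
\end{equation}
\end{prop}

For $r\ge2$, put $z=ru$ and $w=r^{(d+1)/2}u$. Then
\begin{equation}\label{eq:w}
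 w_{tt}-w_{rr}+\Gamma_w(r,w)=0,\qquad\Gamma=\frac{\mu w^2}{2r^2}+\Gamma^0+\Gamma^1,
\end{equation}
where $\Gamma^1=r^{d-1}V(\psi)$, $\Gamma^0_w=-r^{(d+1)/2}F^0$ and $\Gamma^0(r,0)=0$.

Near $(0,0)$, the ratio $\psi/z$ is a smooth function of $(z,r^{-2})$, equal to $1$ at $z=0$. By Lemma~\ref{lem:F}, it follows that
\[
 \Gamma^0=r^{d-3}z^4g_0(z,r^{-2}),\qquad\Gamma^1=r^{d-1}z^{2l_0}g_1(z,r^{-2}),
\]
with $g_0$, $g_1$ smooth and $g_1(0,0)>0$. If $V\equiv0$, then $\Gamma^1=0$. By \eqref{eq:ends}, $z\to0$ as $r\to\infty$, uniformly in time. Recall that $z=r^{-(d-1)/2}w$ and $l_0\ge2$. Hence, for $r\ge R_0$ with $R_0$ large,
\begin{equation}\label{eq:Gamma}
 |\Gamma^0|+|w\Gamma^0_w|+|r\Gamma^0_r|\lesssim z^2\frac{w^2}{r^2},\qquad
 w\Gamma^1_w\ge3\Gamma^1,\qquad-r\Gamma^1_r\ge\tfrac12\Gamma^1 .
\end{equation}
Here $\Gamma_r$ is taken at fixed $w$. In the same region,
\[
 \Gamma\sim r^{-2}w^2+\Gamma^1,\qquad|r\Gamma_r|\lesssim\Gamma,\qquad
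 \ee:=\tfrac12(w_t^2+w_r^2)+\Gamma\sim r^{d-1}e(\bpsi).
\]
Equation \eqref{eq:w} gives
\begin{equation}\label{eq:local}
\begin{gathered}
 \partial_t\ee=\partial_r(w_tw_r),\qquad
 \partial_t(w_tw_r)=\partial_r(\ee-2\Gamma)+\Gamma_r,\\
 \partial_t(w_tw)=\partial_r(w_rw)+w_t^2-w_r^2-w\Gamma_w .
\end{gathered}
\end{equation}

\subsection{A Morawetz estimate with a moving weight}

\begin{lem}\label{lem:mor}
There are $v_0\in(0,1)$, $R_0$, $C$ and a bounded function $M(t,\rho)$ with the following property. For every Lipschitz function $\rho(t)\ge2R_0$ with $|\dot\rho|\le v_0$,
\begin{equation}\label{eq:mor}
 \int_{t_1}^{t_2}\Big[\frac1\rho\int_\rho^{2\rho}\ee\,dr+\int_\rho^\infty\frac\Gamma r\,dr\Big]dt
 \le\Big[M(t,\rho(t))\Big]_{t_1}^{t_2}+C\int_{t_1}^{t_2}\rho^{-\beta}dt .
\end{equation}
\end{lem}

\begin{proof}
For a small $\varepsilon>0$, define
\[
 \kappa(s)=\beta\,\chi\big(1+\varepsilon\log(s/2)\big)^2,\qquad
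 a(s)=\exp\int_1^s\frac{\kappa(\sigma)}\sigma\,d\sigma .
\]
Then $\kappa=\beta$ and $a=s^\beta$ for $s\le2$. For $s\ge S=2e^{1/\varepsilon}$, $\kappa=0$ and $a$ is constant. Moreover $|s\kappa'|\lesssim\varepsilon\sqrt\kappa$.

We evaluate $a$ and $\kappa$ at $s=r/\rho(t)$, so that $a_r=a\kappa/r$. For a small $\tau\in(0,\frac16)$, let $b=(\frac12-\tau)a_r$. By \eqref{eq:local},
\begin{equation}\label{eq:mult}
 -\partial_t\big[w_t(aw_r+bw)\big]+\partial_rJ=\mathcal P-w_t(a_tw_r+b_tw),
\end{equation}
where
\begin{align*}
 J&=a(\ee-2\Gamma)+bww_r+\frac{\kappa-3}4\,\frac{a_r}r\,w^2,\\
 \mathcal P&=a_r\big[\tau w_t^2+(1-\tau)w_r^2+(\tfrac12-\tau)w\Gamma_w-\Gamma\big]-a\Gamma_r\\
 &\qquad+b_rww_r+\partial_r\Big(\frac{\kappa-3}4\,\frac{a_r}r\,w^2\Big).
\end{align*}

Write $\xi=w_r$ and $\eta=w/r$. We use $r^2a_{rr}=a(\kappa^2-\kappa+s\kappa')$ and \eqref{eq:Gamma}. For $r\ge R_0$, this gives
\begin{align*}
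 \frac ra\,\mathcal P\ge{}&\tau\kappa w_t^2+\kappa\xi^2+\kappa(\kappa-2)\xi\eta
 +\Big(\mu+\frac{\kappa(\kappa-2)(\kappa-3)}4\Big)\eta^2\\
 &+\tfrac12\Gamma^1-C(\tau+\varepsilon+z^2)(\kappa\xi^2+\eta^2).
\end{align*}
The quadratic form in $(\xi,\eta)$ on the first line equals
\[
 \kappa\Big(\xi+\frac{\kappa-2}2\,\eta\Big)^2+\frac{d^2-(\kappa-1)^2}4\,\eta^2 .
\]
Since $|\kappa-1|\le d-\frac12$, it is at least $c_d(\kappa\xi^2+\eta^2)$. We now fix $\tau$ and $\varepsilon$ small, and then $R_0$ large. We obtain $\mathcal P\gtrsim\frac ar(\kappa\ee+\Gamma)$.

The coefficients $a_t$ and $b_t$ are supported in $r\le S\rho$. They satisfy
\[
 |a_t|\lesssim|\dot\rho|\,\frac{a\kappa}r,\qquad|b_t|\lesssim|\dot\rho|\,\frac{a\sqrt\kappa}{r^2}.
\]
So the last term in \eqref{eq:mult} is at most $\mathcal P/2$ in absolute value, if $v_0$ is small.

Multiply \eqref{eq:mult} by $\zeta=1-\chi(r/R_0)$ and integrate. There is no contribution from infinity, since $|J|\lesssim\ee$. On the support of $\zeta'$ we have $|J|\lesssim\rho^{-\beta}\ee$. Finally, $a\ge1$ for $r\ge\rho$, and $\kappa=\beta$ for $r\le2\rho$. Thus \eqref{eq:mor} holds when $M$ is a fixed multiple of $-\int\zeta w_t(aw_r+bw)dr$, which is bounded by the energy.
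\end{proof}

\subsection{Energy inside the light cone}\label{sec:cone}

\begin{lem}\label{lem:cone}
For $0<\theta_1<\theta_2<1$,
\begin{equation}\label{eq:cone}
 \int_1^\infty E(t;\theta_1t<r<\theta_2t)\frac{dt}t<\infty,\qquad
 \lim_{t\to\infty}E(t;\theta_1t<r<\theta_2t)=0 .
\end{equation}
Furthermore, every radial solution of $\Box y=0$ satisfies
\begin{equation}\label{eq:free}
 \int_1^\infty\int_{t/4}^{t/2}y_t^2\,r^{d+1}dr\frac{dt}t\lesssim\|\boldsymbol y(0)\|_\HH^2 .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:mor} with $\rho=vt$. For every $v\in(0,v_0]$, it shows that $\int_{vt}^\infty\Gamma\,dr/r$ is integrable for large $t$. Let $\ee_\pm=\ee\mp w_tw_r\ge0$. Let $g$ be smooth, vanishing near $0$, with $g'$ compactly supported in $(0,1)$. By \eqref{eq:local}, for a small $v$ and large $t$,
\[
 \frac d{dt}\int g\Big(\frac rt\Big)\ee_\pm dr
 =\frac1t\int g'\Big(\frac rt\Big)\Big(\pm1-\frac rt\Big)\ee_\pm dr
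 +O\Big(\int_{vt}^\infty\frac\Gamma r\,dr\Big).
\]
If $g$ is nondecreasing, the first term on the right has a fixed sign, and so it is integrable. This proves the first claim. If $g$ is compactly supported in $(0,1)$, we deduce that $\int g(r/t)\ee\,dr$ has a limit. By the first claim, this limit is zero.

For a free wave with smooth compactly supported data, $w=r^{(d+1)/2}y$ solves \eqref{eq:w} on $r>0$ with $\Gamma=\mu w^2/2r^2$. Integrating the second identity in \eqref{eq:local} gives $\iint\Gamma\,drdt/r\lesssim\|\boldsymbol y(0)\|_\HH^2$. The argument above then proves \eqref{eq:free}, and the general case follows by density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Let $\mathcal I(t,\rho)=\int\chi(r/\rho)\,e(\bpsi)\,r^{d-1}dr$. For $\rho$ as in Lemma~\ref{lem:mor}, \eqref{eq:flux} gives
\begin{equation}\label{eq:I}
 \Big|\frac d{dt}\mathcal I(t,\rho(t))\Big|\lesssim\frac1\rho\int_\rho^{2\rho}\ee\,dr .
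\end{equation}
First take $\rho_0(t)=v_0t/2$. By \eqref{eq:mor}, the function $M(t,\rho_0(t))+C\int^t\rho_0^{-\beta}$ is nondecreasing. It is also bounded, so $M(t,\rho_0(t))$ converges. By \eqref{eq:mor} and \eqref{eq:I}, $\mathcal I(t,\rho_0(t))$ converges to some $E_*$. With Lemma~\ref{lem:cone}, this proves the first statement in \eqref{eq:decay}.

Now fix $R\ge2R_0$. For large $T$, consider
\[
 \rho(t)=\min\{R+v_0|t-T|,\ \rho_0(t)\},\qquad T/2\le t\le2T .
\]
This function agrees with $\rho_0$ at both endpoints, and $\rho(T)=R$. The boundary terms in \eqref{eq:mor} therefore contribute $o(1)$ as $T\to\infty$. In addition, $\int\rho^{-\beta}dt\lesssim R^{1-\beta}+T^{1-\beta}$. Integrating \eqref{eq:I} over $[T,2T]$, we find
\[
 \limsup_{T\to\infty}|\mathcal I(T,R)-E_*|\lesssim R^{1-\beta}.
\]
For large $T$ we have $E(T;2R<r<\theta T)\le E(T;r<\theta T)-\mathcal I(T,R)$, and the second statement follows.
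\end{proof}

\section{Rigidity}\label{sec:rigidity}

\begin{prop}[Liouville theorem]\label{prop:rigidity}
Let $U$ be a continuous distributional solution of \eqref{eq:u} on $\R\times(0,\infty)$. Assume that $U$ is bounded on $\R\times J$ for every compact $J\subset(0,\infty)$, and that $W=r^{(d+1)/2}U$ satisfies $\sup_t|W|\lesssim r^{-\lambda}$ for large $r$. Then $U$ does not depend on $t$.
\end{prop}

\begin{proof}
We start with a representation formula. Let $Z$ and $f$ be continuous, with $Z_{rr}-Z_{tt}=f$. Assume that $Z\to0$ and $f=O(r^{-2-\lambda})$ as $r\to\infty$, uniformly in $t$. Then
\begin{equation}\label{eq:dal}
 Z(t,r)=\frac12\int_r^\infty\int_{|t'-t|<s-r}f(t',s)\,dt'ds .
\end{equation}
Indeed, the difference $Y$ of the two sides solves the free one-dimensional wave equation. Hence
\[
 Y(t,r)=Y(t+L,r+L)+Y(t-L,r+L)-Y(t,r+2L),
\]
and the right side tends to zero as $L\to\infty$.

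The angle corresponding to $U$ is $O(r^{-(d-5/4)})$. By \eqref{eq:Ffar} and \eqref{eq:M}, $F_u=O(r^{-3})$ for all values of $u$ in this range. Thus
\[
 W_{rr}-W_{tt}=\big(\mu r^{-2}+O(r^{-3})\big)W=O(r^{-2-\lambda}).
\]
Differentiating \eqref{eq:dal} in $t$, we obtain $W_t=O(r^{-\lambda-1})$.

Fix $t_0$, and let $Z(t,r)=W(t+t_0,r)-W(t,r)$. Then $Z=O(r^{-\lambda-1})$, and $Z_{rr}-Z_{tt}=(\mu r^{-2}+O(r^{-3}))Z$. By \eqref{eq:dal}, the finite number $N=\sup_{t,\,r\ge R}r^{\lambda+1}|Z|$ satisfies
\[
 N\le\frac{\mu+C/R}{(\lambda+1)(\lambda+2)}\,N .
\]
The factor is less than one for large $R$, so $Z=0$ on $r\ge R$. On each interval $[r_0,R]$, \eqref{eq:dal} gives
\[
 \sup_t|Z(t,r)|\lesssim_{r_0,R}\int_r^R\sup_t|Z(t,s)|\,ds .
\]
Gronwall's inequality shows that $Z\equiv0$.
\end{proof}

\subsection{Proof of soliton resolution}
We write $Q=Q_n$, and let $u_Q$ be its transform.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
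\underline{Step 1}: Uniform convergence.
Let $t_i\to\infty$. By \eqref{eq:bound}, the functions $u(t_i+t,r)$ are bounded and equicontinuous on compact subsets of $\R\times(0,\infty)$. A subsequence converges locally uniformly to a solution $U$ of \eqref{eq:u}, with $|U|\lesssim r^{-d/2}$. By \eqref{eq:decay} and lower semicontinuity, $W=r^{(d+1)/2}U$ satisfies
\[
 \sup_t\int_R^{2R}(W_r^2+r^{-2}W^2)\,dr\lesssim R^{1-\beta}
\]
for large $R$. Hence $W^2\lesssim r^{2-\beta}=r^{-2\lambda}$, and $U$ is stationary by Proposition~\ref{prop:rigidity}.

The angle of $U$ has finite energy and obeys \eqref{eq:ends}, so it belongs to $\EE_n$. By Theorem~\ref{thm:static}, it equals $Q$. Since the sequence was arbitrary, $\psi(t)\to Q$ locally uniformly. By \eqref{eq:ends}, the convergence is uniform.

\medskip\noindent\underline{Step 2}: $E_*\le E(\bQ)$.
Let $\omega=r^{(d+1)/2}(u-u_Q)$. By \eqref{eq:Flip},
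\[
 \omega_{tt}-\omega_{rr}+\mu r^{-2}\omega=P\omega,\qquad|P|\lesssim1+r^{-d/K}.
\]
The density $\ee_\omega=\omega_t^2+\omega_r^2+\mu r^{-2}\omega^2$ is bounded in $L^1(dr)$, uniformly in time. With $a=r\chi(r/R)$,
\[
 -\frac d{dt}\int a\,\omega_t\omega_r\,dr
 =\frac12\int_0^R\ee_\omega\,dr+O\Big(\int_R^{2R}\ee_\omega\,dr\Big)-\int aP\omega\omega_r\,dr .
\]
No boundary term arises at $r=0$, because $a=r$ there and $\ee_\omega$ is integrable. The last integral is bounded by a multiple of $\|(r^2+r^{2-d/K})\,\omega/r\|_{L^2((0,2R),dr)}$. This tends to zero, by Step~1 and the inequality $d/K<2$. Averaging in time and using \eqref{eq:decay}, we get
\[
 \limsup_{T\to\infty}\frac1T\int_T^{2T}\int_0^R\ee_\omega\,drdt\lesssim R^{1-\beta}+E(\bQ;r>R).
\]
The left side is nondecreasing in $R$ and the right side tends to zero. So the left side vanishes for every $R$.

Given $R$, we can therefore choose $t_i\to\infty$ with $\int_0^R\ee_\omega(t_i)\,dr\to0$. By \eqref{eq:chain}, \eqref{eq:edom} and generalized dominated convergence, $E(t_i;r<R)\to E(\bQ;r<R)$ along a subsequence. Now \eqref{eq:decay} gives $E_*\le E(\bQ)+CR^{1-\beta}$, and we let $R\to\infty$.

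\medskip\noindent\underline{Step 3}: Proof of \eqref{eq:conv}.
Let $J\subset(0,\infty)$ be a compact interval. On $J$, we have $\psi\to Q$ uniformly and $\psi_r\rightharpoonup Q'$ in $L^2$. Hence
\[
 E(t;J)=E(\bQ;J)+\frac12\int_JA\big(\psi_t^2+(\psi_r-Q')^2\big)r^{d-1}dr+o(1).
\]
By Step~2 and \eqref{eq:decay},
\[
 \limsup_{t\to\infty}\Big[\frac12\int_JA\big(\psi_t^2+(\psi_r-Q')^2\big)r^{d-1}dr
 +E\big(t;(0,\theta t)\setminus J\big)\Big]\le E(\bQ;J^c).
\]
The right side tends to zero as $J$ exhausts $(0,\infty)$. Thus $(\psi_t,\psi_r)\to(0,Q')$ in $L^2(J)$ for every $J$, and the energy in $(0,\theta t)\setminus J$ is asymptotically small when $J$ is large. This proves \eqref{eq:conv}.

\medskip\noindent\underline{Step 4}: Scattering.
Under the hypothesis of (ii), $d\ge3$. If $V\not\equiv0$, we also have $(d-2)(l_0-1)\ge3$. By \eqref{eq:ends} and \eqref{eq:Ffar}, $|F|\lesssim r^{-3}|u|$ for large $r$. Let $\tilde u=(1-\chi(4r/t))u$. Then $\Box\tilde u=f_1+f_2$ for large $t$, where
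\[
 \|f_1(t)\|_{L^2(\R^{d+2})}\lesssim t^{-2},\qquad
 |f_2|\lesssim t^{-1}(|\partial u|+r^{-1}|u|)\mathbf 1_{t/4<r<t/2}.
\]
Let $y$ be a radial free wave with $\|\boldsymbol y(0)\|_\HH=1$. We have $\frac d{dt}\langle\tilde\bu,\boldsymbol y\rangle_\HH=\int_{\R^{d+2}}y_t\,\Box\tilde u$. By \eqref{eq:free},
\[
 \int_T^\infty\Big|\frac d{dt}\langle\tilde\bu,\boldsymbol y\rangle_\HH\Big|dt
 \lesssim\frac1T+\Big(\int_T^\infty E(t;t/4<r<t/2)\frac{dt}t\Big)^{1/2}.
\]
The right side is independent of $y$, and it tends to zero by \eqref{eq:cone}. Hence there is a free wave $u_L$ with $\tilde\bu-\bu_L\to0$ in $\HH$.

Put $\psi_L=ru_L$. It solves the linear equation in (ii). By Hardy's inequality, $\partial(r\tilde u-\psi_L)\to0$ in $L^2(\R^d)$. On $r<t/2$, both $\partial(\psi-Q)$ and $\partial(r\tilde u)$ tend to zero in $L^2(\R^d)$, by \eqref{eq:conv} and \eqref{eq:cone}. On $r>t/2$, so do $Q'$ and $\partial(\psi-ru)$, since $h-1=O(r^{-2})$ and $H_r=O(r^{-2}|u|)$ in \eqref{eq:chain}. This proves (ii).
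\end{proof}

\appendix
\section{Endpoint behavior of stationary solutions}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:asym}]
Let $u$ be the transform of $Q$. It lies in $\dot H^1(\R^{d+2})$ by Lemma~\ref{lem:energy}. It cannot vanish on an interval outside $(1,2)$, since $Q$ would then be constant.

On $r\le1$, \eqref{eq:Flip} gives $u''+\frac{d+1}ru'=Pu$ with $|P|\lesssim r^{-d/K}$. In particular, $\int_0^1r|P|\,dr<\infty$. Volterra iteration provides a solution $u_1$ with $u_1\to1$ and $ru_1'\to0$ at the origin. Every solution independent of $u_1$ has size $r^{-d}$. As $u=O(r^{-d/2})$, it is a nonzero multiple of $u_1$. Now $|Q-n\pi|\le r|u|\lesssim r$, so $h$ is bounded between $n\pi$ and $Q$. Therefore $|Q-n\pi|\sim r$, and $Q'$ is bounded by \eqref{eq:chain}.

For large $r$, the function $w=r^{(d+1)/2}u$ satisfies $w''=Pw$, where now
\[
 P=\frac{\mu+o(1)}{r^2}+\frac{V'(Q)}{hH}.
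\]
The last term is nonnegative and tends to $m_1$. Thus $P$ is bounded, and $P\ge\nu(\nu+1)r^{-2}$ for large $r$. This holds with $\nu=\lambda$, and with any $\nu>0$ if $m_1>0$.

If $ww'\ge0$ at some large $r$, then $|w|$ grows at least linearly, which contradicts $w/r\in L^2(dr)$. So $|w|$ is positive, decreasing and convex. Comparing it with $Cr^{-\nu}+\eta r^{\nu+1}$ and letting $\eta\to0$, we get $|w|\lesssim r^{-\nu}$. Convexity gives $|w'|\lesssim r^{-\nu-1}$. Moreover,
\[
 (w')^2=-2\int_r^\infty Pww'\,ds\lesssim w^2 .
\]
We have $|Q|\sim r^{-(d-1)/2}|w|$ and $hQ'=r^{-(d-1)/2}w'+O(|Q|/r)$. The first two bounds at infinity follow.

Finally, $B(j)\lesssim r^{1/2-2d}$. If $m_1=0$, then $V(Q)\lesssim r^{5-4d}$. If $m_1>0$, then $V(Q)$ decays faster than any power. All of these are $o(r^{2-2d})$.
\end{proof}

\end{document}
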